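\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Oct}{Oct}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Forcing quasirandomness of hypertournaments and hypergraphs needs doubly exponentially many densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of combinatorial structures is quasirandom-forcing if every sequence of large structures in which its members have the same limit induced densities as in a random structure is quasirandom. There are such families consisting of one tournament, of four graphs, and of six permutations. We show that the smallest quasirandom-forcing family of $r$-uniform hypertournaments has $2^{2^{\Theta(r)}}$ members, and that the same is true for $r$-uniform hypergraphs of density $1/2$. The members of the family may have arbitrarily many vertices. We also show that no single hypertournament of uniformity $r\ge 3$ is quasirandom-forcing. Hence the list of quasirandom-forcing tournaments completed by Hancock et al.\ is the full list over all uniformities $r\ge2$.
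\end{abstract}

\section{Introduction}
\label{sec:intro}

A large combinatorial structure is \emph{quasirandom} if every small structure occurs in it about as often as in a random one. This is a condition on infinitely many densities, but finitely many of them often imply the rest. This was shown for graphs by Chung, Graham and Wilson~\cite{ChuGW89}, for hypergraphs and tournaments by Chung and Graham~\cite{ChuG90,ChuG91}, and for permutations by Kr\'al' and Pikhurko~\cite{KraP13}. A family of structures whose induced densities guarantee quasirandomness is called \emph{quasirandom-forcing}. A basic problem is to find out how small such a family can be.

In the cases studied so far, it can be very small. The edge and the three $4$-vertex graphs containing a $4$-cycle suffice for graphs~\cite{ChuGW89}. For permutations, Crudele, Dukes and Noel~\cite{CruDN24} found a family with six members, and Kure\v{c}ka~\cite{Kur22} proved that at least four are needed. For tournaments, one density is enough: each transitive tournament with at least four vertices is quasirandom-forcing~\cite{CorR17}, and so is one further tournament $F_5$ with five vertices~\cite{CorPS19}. Building on an observation of Buci\'c, Long, Shapira and Sudakov~\cite{BucLSS21}, Hancock, Kabela, Kr\'al', Martins, Parente, Skerman and Volec~\cite{HanKKMPSV} showed that there are no other such tournaments.

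We study this problem in higher uniformity, for $r$-uniform hypertournaments (\emph{$r$-tournaments}, see e.g.~\cite{CorR20}) and for $r$-uniform hypergraphs (\emph{$r$-graphs}) of density $1/2$. Chung and Graham showed that the family of all $r$-graphs with $2r$ vertices is quasirandom-forcing~\cite{ChuG90} and that $2r-1$ vertices do not suffice~\cite{ChuG93}. Their family is doubly exponentially large, although only one statistic is extracted from it, namely a signed count of octahedra. One might therefore hope that a few well-chosen, perhaps very large, structures could replace it. Our main result is that they cannot. If $m(r)$ is the minimum size of a quasirandom-forcing family of $r$-tournaments, or of $r$-graphs, then
\[2^{2^{r/8-3}}<m(r)<2^{2^{2r}}\]
for all sufficiently large $r$ (Theorem~\ref{thm:main}). We are not aware of an earlier lower bound that grows with $r$. We complement this by showing that no single $r$-tournament is quasirandom-forcing for any $r\ge3$ (Theorem~\ref{thm:single}).

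The closest earlier arguments either perturb the random structure slightly, as in~\cite{Kur22} and in the work of Jain, Michelen and Wei~\cite{JaiMW23} on induced densities in graphs, or interpolate between a structure avoiding a given tournament and a blow-up of that tournament, as in~\cite{BucLSS21,HanKKMPSV}. We develop the second approach so that it controls doubly exponentially many densities at once. There are three obstacles. First, the family may contain all small structures, so their densities must be matched exactly. Second, Ramsey's theorem prevents us from avoiding all the large members. Third, the blow-up of one member must not create many copies of another, whose order can be much larger. We handle the first obstacle by adding a random polynomial of low degree. For the other two, we use a random rule built on the stepping-up construction of Erd\H{o}s and Hajnal, see~\cite{GraRS90}.

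Section~\ref{sec:prelim} fixes notation and recalls the upper bound. In Section~\ref{sec:general}, we introduce the polynomials and the rules, and we show that a given hypergraph is compatible with only a doubly exponentially small fraction of the rules. Both theorems are proved in Section~\ref{sec:constructions}.

\section{Preliminaries}
\label{sec:prelim}

Let $[k]=\{1,\ldots,k\}$ and let $r\ge 2$. All logarithms are binary. An \emph{$r$-graph} on a set $V$ is a function from the $r$-subsets of $V$ to $\FF_2$. An \emph{$r$-tournament} on $V$ is a function from the $r$-tuples of distinct elements of $V$ to $\{-1,1\}$ that changes its sign whenever two entries are exchanged. Thus $2$-tournaments are ordinary tournaments. We use the word \emph{structure} in statements that apply to either of the two kinds.

If $H$ and $G$ are finite structures and $H$ has $k$ vertices, then $t(H,G)$ is the probability that a random injection $V(H)\to V(G)$ is an isomorphism from $H$ to the substructure induced by its image. This differs from the induced density of $H$ only by a factor depending on $H$. A sequence $(G_n)_{n\in\NN}$ of structures with orders tending to infinity is \emph{quasirandom} if
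\begin{equation}\label{eq:random}
\lim_{n\to\infty}t(H,G_n)=2^{-\binom{|V(H)|}{r}}
\end{equation}
for every $H$. A family $\mathcal H$ is \emph{quasirandom-forcing} if each such sequence that satisfies~\eqref{eq:random} for all $H\in\mathcal H$ is quasirandom.

We associate a function $f:V(G)^r\to\{-1,0,1\}$ with a finite structure $G$. It vanishes on tuples with a repeated entry. Elsewhere it equals $G$ for an $r$-tournament and $(-1)^G$ for an $r$-graph. Set
\[\Oct(G)=\EE\prod_{\omega\in\{0,1\}^r}f(v_1^{\omega_1},\ldots,v_r^{\omega_r}),\]
where the $2r$ vertices $v_i^0,v_i^1$ are independent and uniform. The next proposition is due to Chung and Graham~\cite{ChuG90} for $r$-graphs. We recall their argument, which does not use the symmetry of $f$.

\begin{proposition}
\label{prop:oct}
It holds that $\Oct(G)\ge0$, and $(G_n)_{n\in\NN}$ is quasirandom if and only if $\Oct(G_n)\to0$. In particular, the family of all structures with $2r$ vertices is quasirandom-forcing.
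\end{proposition}

\begin{proof}
The quantity $\Oct(G)$ is an average of squares. For a non-empty set $J$ of $r$-subsets of $[k]$, let $M_J$ be the average of $\prod_{e\in J}f((v_i)_{i\in e})$ over $v_1,\ldots,v_k\in V(G)$. A sequence is quasirandom if and only if every $M_J$ tends to zero, and $\Oct$ is one of these averages. Conversely, choose $e\in J$ and fix $v_i$ for all $i\notin e$. Every factor other than that of $e$ omits one of the remaining $r$ variables. Applying the Cauchy--Schwarz inequality once for each of these variables gives $|M_J|\le\Oct(G)^{1/2^r}$. Finally, $\Oct(G_n)$ is a fixed linear combination of densities of $2r$-vertex structures, up to an error $o(1)$.
\end{proof}

It is convenient to describe limits of sequences by random structures. A \emph{sampler} is a random structure $G$ on $\NN$ whose distribution is invariant under finite permutations of $\NN$, and whose restrictions to disjoint sets are independent. We write $G[k]$ for its restriction to $[k]$, and we set $t(H,G)=\PP(G[k]=H)$ for a structure $H$ on $[k]$. A sampler is \emph{uniform} if $G[k]$ is uniformly distributed for every $k$.

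\begin{proposition}
\label{prop:sampler}
For every sampler $G$, there is a sequence $(G_n)_{n\in\NN}$ of finite structures such that $t(H,G_n)\to t(H,G)$ for all $H$. Consequently, a family $\mathcal H$ is not quasirandom-forcing if some non-uniform sampler $G$ satisfies $t(H,G)=2^{-\binom{|V(H)|}{r}}$ for all $H\in\mathcal H$.
\end{proposition}

\begin{proof}
The random variable $t(H,G[n])$ has mean $t(H,G)$ and variance $O(1/n)$. By Chebyshev's inequality and the Borel--Cantelli lemma, the sequence $G_n=G[n^2]$ has the required property almost surely.
\end{proof}

We write $\Oct(G)$ for the limit of $\Oct(G_n)$ along this sequence. By Proposition~\ref{prop:oct}, a sampler $G$ is non-uniform if and only if $\Oct(G)>0$.

We also need the Poincar\'e--Miranda theorem, see~\cite{Kul97}. Let $F_1,\ldots,F_n$ be continuous real functions on a box $\prod_{i\in[n]}[0,A_i]$. Suppose that, for each $i$, the function $F_i$ is non-positive wherever the $i$-th coordinate is $0$ and non-negative wherever it is $A_i$. Then $F_1,\ldots,F_n$ have a common zero.

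\section{General arguments}
\label{sec:general}

In this section and in Subsection~\ref{subs:families}, we assume that $r$ is sufficiently large, and we set
\[d=\left\lfloor\frac{r-4}{8}\right\rfloor.\]
The constants hidden in the $O$-notation there are absolute. We begin with the definitions needed for the two statements of this section.

For a finite set $V$, let $C_V$ be the space of $r$-graphs on $V$ spanned over $\FF_2$ by the functions $e\mapsto\mathbf 1[S\subseteq e]$, where $S\subseteq V$ and $1\le|S|<d$. Let $\pi_k$ be the proportion of $r$-graphs on $[k]$ that belong to $C_{[k]}$, and set $A_k=\pi_k^{1/k}$.

Order $\{0,1\}^{\NN}$ lexicographically, and let $\delta(x,y)\ge1$ be the first position where distinct sequences $x$ and $y$ differ. If $x<y<z$, then
\begin{equation}\label{eq:delta}
\delta(x,y)\ne\delta(y,z)\qquad\mbox{and}\qquad\delta(x,z)=\min\{\delta(x,y),\delta(y,z)\}.
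\end{equation}
For distinct positive integers $a$ and $b$, let $\Delta(a,b)$ be the largest $i\ge0$ such that their binary digits of weight $2^i$ differ. Similarly to~\eqref{eq:delta}, we have $\Delta(a,b)\ne\Delta(b,c)$ if $a,b,c$ is a strictly monotone triple. For $x_1<x_2<x_3<x_4$, write $\delta_i=\delta(x_i,x_{i+1})$ and define
\[\kappa(x_1,x_2,x_3,x_4)=\Bigl(\sgn(\delta_1-\delta_2),\ \sgn\bigl(\Delta(\delta_1,\delta_2)-\Delta(\delta_2,\delta_3)\bigr)\Bigr).\]
The \emph{shape} of a set $\{x_1<\cdots<x_s\}$ is the table that records $\min\{\delta(x_i,x_j),r^{3r}\}$ for each pair of indices and the value of $\kappa$ for each quadruple of indices. The shape of a set determines the shape of the subset at any given positions. If $T$ denotes the number of shapes of sets with at most $2r$ elements, then $T=2^{O(r^4)}$. A \emph{rule} is a function from the shapes of $r$-element sets to $\FF_2$.

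An injection $x:V\to\{0,1\}^{\NN}$ orders $V$. For $e\subseteq V$, we write $\min_x e$ for the first element of $e$, and $\sh_x(e)$ for the shape of $x(e)$. The injection is \emph{separated} if $\delta(x(u),x(v))\le|V|^r$ for all distinct $u,v\in V$. A rule $g$ \emph{realizes} an $r$-graph $H$ on $V$ if there are a separated injection $x$, a function $b:V\to\FF_2$, an element $c\in C_V$ and a pair $P\subseteq V$ such that
\begin{equation}\label{eq:realize}
H(e)=g(\sh_x(e))+b(\min\nolimits_x e)+c(e)\qquad\mbox{for every $r$-set $e\supseteq P$.}
\end{equation}
Note that nothing is required of the $r$-sets that do not contain $P$.

\begin{proposition}
\label{prop:code}
The spaces $C_V$ have the following properties.
\begin{enumerate}
\item[(a)] If $|V|\le r+d-2$, then $C_V$ contains all $r$-graphs on $V$. If $|V|=r+d-1$, then $C_V$ and the constant function $1$ span all $r$-graphs on $V$.
\item[(b)] If $r+d-1\le k<\ell$, then $\ell A_\ell\le 2^{-4^d}A_k$.
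\end{enumerate}
\end{proposition}

\begin{proposition}
\label{prop:avoid}
Let $H$ be an $r$-graph with at least $r+d$ vertices. A uniformly random rule realizes $H$ with probability at most $2^{-2^d+O(r^4)}$.
\end{proposition}

It is essential that the bound in Proposition~\ref{prop:avoid} does not depend on the order of $H$.

\begin{proof}[Proof of Proposition~\ref{prop:code}]
In (a), we may assume that $|V|=r+j$ with $0\le j\le d-1$. For $U\subseteq V$, consider the function
\[q_U(e)=\prod_{v\in U}\bigl(1+\mathbf 1[v\in e]\bigr),\]
which indicates that $e$ is disjoint from $U$. Expanding the product shows that $q_U\in 1+C_V$ whenever $|U|<d$. The functions $q_U$ with $|U|=j$ are the indicators of the individual $r$-sets, so $C_V$ and $1$ span all $r$-graphs. If $j\le d-2$, take $U$ of size $j+1$. Then $q_U=0$, and hence $1\in C_V$.

For (b), let $a_k=-\log A_k=\bigl(\binom kr-\dim C_{[k]}\bigr)/k$, and let $k\ge r+d-1$. For $n\ge k-1$ and $1\le j\le d$, we have $\binom{n}{j-1}\le\frac18\binom nj$. Therefore
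\[\frac{\dim C_{[k+1]}}{k+1}\le\frac87\cdot\frac{\binom{k+1}{d-1}}{k+1}
=\frac87\cdot\frac{\binom{k-1}{d-2}+\binom{k-1}{d-3}}{d-1}
\le\frac{\binom{k-1}{d}}{49(d-1)}\le\frac{1}{2r}\binom{k-1}{d}.\]
Since $d\le r-2\le k-1-d$, we also have
\[\frac{\binom{k+1}{r}}{k+1}-\frac{\binom kr}{k}=\frac1r\binom{k-1}{r-2}\ge\frac1r\binom{k-1}{d}.\]
As $r$ is large, the two estimates give
\[a_{k+1}-a_k\ge\frac1{2r}\binom{k-1}{d}\ge\frac{8^{d-1}(k-1)}{2rd}\ge 4^d+\log(k+1).\]
Hence $(k+1)A_{k+1}\le2^{-4^d}A_k$ for all $k\ge r+d-1$, which implies (b).
\end{proof}

To prove Proposition~\ref{prop:avoid}, we need many $r$-sets with distinct shapes arranged in a product. Let $V$ be ordered by an injection $x$. A \emph{grid} is given by a set $S\subseteq V$ with $r+n$ elements, disjoint intervals $W_1,\ldots,W_n$ of $V$ contained in $S$, and sets $D_i\subseteq W_i$. We require that either $n=d$ and $|D_i|=3$ for all $i$, or $n=2d$ and $|D_i|=2$ for all $i$. The \emph{edges} of the grid are the $r$-sets
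\[e_\omega=S\setminus\{\omega_1,\ldots,\omega_n\},\qquad\omega\in\Omega=D_1\times\cdots\times D_n.\]

\begin{proposition}
\label{prop:grid}
Let $|V|\ge r+d$, let $x$ be a separated injection of $V$, and let $Z\subseteq V$ have at most four elements. Then there is a grid whose edges contain $Z$ and have pairwise distinct shapes.
\end{proposition}

\begin{proof}
Let $k=|V|$. We find intervals $W_i$ disjoint from $Z$ and sets $D_i$ such that, for each $i$, the sets $W_i\setminus\{v\}$, $v\in D_i$, have distinct shapes.

Suppose first that $k\le r^3$. Then all values of $\delta$ are at most $r^{3r}$, so shapes record them exactly. Since $k\ge5(d+4)$, there are $d$ disjoint intervals of five vertices that avoid $Z$. Consider one of them, and let $\delta_1,\ldots,\delta_4$ be the values of $\delta$ on its consecutive pairs. Let $W_i$ consist of its first four vertices if $\delta_2>\delta_3$, and of its last four vertices otherwise. The consecutive values $a,b,c$ of $\delta$ on $W_i$ then satisfy $a\ne b\ne c$ and $b>\min\{a,c\}$. Deleting the first or the last vertex of $W_i$ leaves the values $(b,c)$ or $(a,b)$, respectively. By~\eqref{eq:delta}, deleting a suitable middle vertex leaves $(a,c)$. These three pairs are distinct, and we let $D_i$ consist of the three deleted vertices.

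Suppose next that $k>r^3$, and let $h=\lfloor k/r\rfloor$. Since $r$ is large, $2^{h-3}>k^r$. There are $2d$ disjoint intervals of $h$ vertices that avoid $Z$. Consider one of them, with consecutive values $\delta_1,\ldots,\delta_{h-1}$, and assume that $\kappa$ is the same on all of its quadruples of consecutive vertices. The first coordinate of $\kappa$ shows that $\delta_1,\delta_2,\delta_3$ is strictly monotone, so $\Delta(\delta_1,\delta_2)\ne\Delta(\delta_2,\delta_3)$. The second coordinate then shows that the $h-2$ numbers $\Delta(\delta_j,\delta_{j+1})$ form a strictly monotone sequence. One of them is at least $h-3$, and so some $\delta_j$ is at least $2^{h-3}$. This is impossible as $x$ is separated. Hence the interval contains five consecutive vertices such that the first four and the last four have different values of $\kappa$. We let $W_i$ consist of these five vertices, and $D_i$ of the first and the last of them.

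The set $Z\cup W_1\cup\cdots\cup W_n$ has at most $4d+4\le r+d$ elements in the first case, and at most $10d+4\le r+2d$ elements in the second. Extend it arbitrarily to a set $S\subseteq V$ of size $r+n$. Each edge of the resulting grid omits exactly one vertex from each $W_i$. So the vertices of $W_i\setminus\{\omega_i\}$ occupy the same positions in $e_\omega$ for all $\omega$, and the shape of $e_\omega$ determines every $\omega_i$.
\end{proof}

We cannot take a union bound over the grids in $H$, as there are too many. Instead, we use that any two realizations of $H$ overlap on the $r$-sets containing both of their pairs.

\begin{proof}[Proof of Proposition~\ref{prop:avoid}]
We may assume that some rule $g_0$ realizes $H$. Fix $g_0$ together with $x_0$, $b_0$, $c_0$ and $P_0$ that satisfy~\eqref{eq:realize}.

Let $g$ be any rule that realizes $H$, with the corresponding $x$, $b$, $c$ and $P$. Apply Proposition~\ref{prop:grid} to $x$ and $Z=P\cup P_0$. Let $\Lambda\subseteq\FF_2^{\Omega}$ be the span of the functions that depend on fewer than $d$ coordinates. Choose a basis of each $\FF_2^{D_i}$ containing the constant function $1$, and take the product basis of $\FF_2^{\Omega}$. The space $\Lambda$ is spanned by the products with fewer than $d$ non-constant factors. Its codimension is thus $2^d$ if $n=d$, and at least $2^{2d-1}\ge2^d$ if $n=2d$.

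Whether a given vertex belongs to $e_\omega$ depends on at most one coordinate of $\omega$. So the functions $\omega\mapsto c(e_\omega)$ and $\omega\mapsto c_0(e_\omega)$ lie in $\Lambda$. The vertex $\min_x e_\omega$ depends only on the coordinate of the first interval, because $e_\omega$ always meets that interval. So $\omega\mapsto b(\min_x e_\omega)$ lies in $\Lambda$ as well. Both realizations apply to every $e_\omega$, and comparing them yields
\begin{equation}\label{eq:compare}
\bigl(g(\sh_x(e_\omega))\bigr)_{\omega\in\Omega}\in
\bigl(g_0(\sh_{x_0}(e_\omega))+b_0(\min\nolimits_{x_0}e_\omega)\bigr)_{\omega\in\Omega}+\Lambda .
\end{equation}

Identify $S$ with $[r+n]$ using the order given by $x$. Since $g_0$ is fixed, the condition that~\eqref{eq:compare} imposes on $g$ is determined by the following data: the number $n$, the sets $W_i$ and $D_i$, the shapes $\sh_x(S)$ and $\sh_{x_0}(S)$, the order of $S$ given by $x_0$, and the restriction of $b_0$ to $S$. There are at most $T^2\,2^{O(r\log r)}=2^{O(r^4)}$ choices of these data. Thus every rule that realizes $H$ satisfies a condition from a fixed list of length $2^{O(r^4)}$. In each condition on the list, the shapes $\sh_x(e_\omega)$ are distinct. Hence the left side of~\eqref{eq:compare} is uniformly distributed when $g$ is a random rule, and the condition holds with probability at most $2^{-2^d}$.
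\end{proof}

\section{Specific constructions}
\label{sec:constructions}

We now construct the samplers to which Proposition~\ref{prop:sampler} is applied. The first construction deals with large families when $r$ is large, and the second with a single $r$-tournament for every $r\ge3$.

\subsection{Simultaneous blow-ups}
\label{subs:families}

\begin{theorem}
\label{thm:main}
For all sufficiently large $r$, the minimum size $m(r)$ of a quasirandom-forcing family of $r$-graphs satisfies
\[2^{2^{r/8-3}}<m(r)<2^{2^{2r}}.\]
The same bounds hold for $r$-tournaments.
\end{theorem}

\begin{proof}
The upper bound follows from Proposition~\ref{prop:oct}, since $\binom{2r}{r}<2^{2r}$. As $d-1\ge r/8-3$, it remains to show that no family $\mathcal H$ with at most $M=2^{2^{d-1}}$ members is quasirandom-forcing. We treat $r$-graphs first.

Call two $r$-graphs $H$ and $H'$ on $[k]$ \emph{equivalent} if $H+C_{[k]}$ contains an $r$-graph isomorphic to $H'$. Let $H_1,\ldots,H_m$ be representatives of the equivalence classes of those members of $\mathcal H$ that have at least $r+d$ vertices, and let $[k_j]$ be the vertex set of $H_j$. Put $k_0=r+d-1$. By Proposition~\ref{prop:code}(a), either $C_{[k_0]}$ contains all $r$-graphs on $[k_0]$, or it is the kernel of a linear form $\varphi$ with $\varphi(1)=1$. We call the latter case \emph{exceptional}. The form $\varphi$ is invariant under permutations of $[k_0]$ because its kernel is.

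\medskip\noindent\emph{The choice of a rule.}
By Proposition~\ref{prop:avoid}, a random rule realizes one of $H_1,\ldots,H_m$ with probability at most $M2^{-2^d+O(r^4)}<1/(2T)$. In the exceptional case, we need one more property. Let
\[B(g)=\EE_x(-1)^{\varphi(g\circ\sh_x)},\]
where $x$ assigns independent uniform elements of $\{0,1\}^{\NN}$ to the vertices in $[k_0]$. The value $\varphi(g\circ\sh_x)$ is a linear form in $g$, and this form depends only on the shape $\sh_x([k_0])$. If $p_\tau$ is the probability that this shape is $\tau$, then the orthogonality of characters gives $\EE_g B(g)^2\ge\sum_\tau p_\tau^2\ge1/T$. As $|B(g)|\le1$, we have $B(g)^2\ge1/(2T)$ with probability at least $1/(2T)$. We can therefore fix a rule $g$ that realizes none of $H_1,\ldots,H_m$ and that, in the exceptional case, satisfies $|B(g)|\ge(2T)^{-1/2}$.

\medskip\noindent\emph{The sampler.}
The sampler depends on parameters $\alpha_j\in[0,A_{k_j}]$, $j\in[m]$, and $\beta\in[0,1]$. Proposition~\ref{prop:code}(b) and $A_{k_0}\le1$ imply that
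\begin{equation}\label{eq:mass}
\sum_{j\in[m]}k_j\alpha_j\le M2^{-4^d}.
\end{equation}
We make the following choices independently. Each vertex $v\in\NN$ receives a uniform element $x(v)$ of $\{0,1\}^{\NN}$, a bit $b(v)$ equal to $1$ with probability $\beta$, and a label. The label is $(j,i)$ with probability $\alpha_j$ for each $j\in[m]$ and $i\in[k_j]$, and it is $*$ with the remaining probability. Each set $S\subseteq\NN$ with $1\le|S|<d$ receives a uniform bit $z_S$.

A set of vertices is \emph{$j$-planted} if its labels are distinct and all have the form $(j,i)$. It is \emph{planted} if it is $j$-planted for some $j$. For an $r$-set $e$, define
\[G'(e)=\begin{cases}
H_j(\{i_1,\ldots,i_r\}) & \mbox{if $e$ is planted with labels $(j,i_1),\ldots,(j,i_r)$,}\\
g(\sh_x(e))+b(\min_x e) & \mbox{if $e$ is not planted,}
\end{cases}\]
and set
\[G(e)=G'(e)+\sum_{S\subseteq e,\ 1\le|S|<d}z_S .\]
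Then $G$ is a sampler, and given $G'$, the $r$-graph $G[k]$ is uniformly distributed on $G'[k]+C_{[k]}$. In particular, equivalent $r$-graphs have the same density in $G$, and $G[k]$ is uniformly distributed for $k<k_0$. So all members of $\mathcal H$ have the same densities as in the uniform sampler provided that
\begin{equation}\label{eq:goal}
\rho_j:=\PP\bigl(G'[k_j]\in H_j+C_{[k_j]}\bigr)=\pi_{k_j}\qquad\mbox{for all $j\in[m]$}
\end{equation}
and, in the exceptional case,
\begin{equation}\label{eq:parity}
\EE(-1)^{\varphi(G'[k_0])}=0 .
\end{equation}
The left sides of these equations are polynomials in the parameters.

\medskip\noindent\emph{The choice of the parameters.}
Fix $j\in[m]$ and write $k=k_j$. If $\alpha_j=A_k$, then $\rho_j\ge A_k^k=\pi_k$, since $G'[k]=H_j$ whenever each $i\in[k]$ receives the label $(j,i)$. We claim that $\rho_j\le\pi_k$ if $\alpha_j=0$, whatever the other parameters are. We split the event $G'[k]\in H_j+C_{[k]}$ into three cases.

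In the first case, $[k]$ is $\ell$-planted for some $\ell\ne j$. Then $k_\ell\ge k$, and equality is impossible because $H_\ell$ and $H_j$ are not equivalent. By Proposition~\ref{prop:code}(b), this case has probability at most
\[\sum_{\ell:\,k_\ell>k}(k_\ell A_{k_\ell})^k\le M2^{-4^d}A_k^k\le\pi_k/2 .\]
In the second case, the restriction of $x$ to $[k]$ is not separated. This has probability at most
\[\binom k2 2^{-k^r}\le2^{-\binom kr-1}\le\pi_k/2 .\]
In the remaining case, $x$ is separated on $[k]$ and $[k]$ is not planted. Then some pair $P\subseteq[k]$ is not planted, and so no $r$-set containing $P$ is planted. The definition of $G'$ now shows that $g$ realizes $H_j$. This case therefore does not occur, and the claim follows.

Next consider the exceptional case. If all vertices in $[k_0]$ have the label $*$, then $G'[k_0]$ equals $g\circ\sh_x$ for $\beta=0$ and $g\circ\sh_x+1$ for $\beta=1$. By~\eqref{eq:mass} and $\varphi(1)=1$, the left side of~\eqref{eq:parity} is within $2k_0M2^{-4^d}$ of $B(g)$ for $\beta=0$, and within the same distance of $-B(g)$ for $\beta=1$. This distance is smaller than $(2T)^{-1/2}$. So the left side has the sign of $B(g)$ whenever $\beta=0$, and the opposite sign whenever $\beta=1$.

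The Poincar\'e--Miranda theorem now provides parameters that satisfy~\eqref{eq:goal} and~\eqref{eq:parity}. Outside the exceptional case, we set $\beta=0$ and apply the theorem to~\eqref{eq:goal} alone.

\medskip\noindent\emph{The sampler is not uniform.}
Let $k=r+d$. By~\eqref{eq:mass}, all vertices in $[k]$ have the label $*$ with probability at least $1/2$. On this event, $G'[k]$ takes at most $k!\,2^kT=2^{O(r^4)}$ values. So $G[k]$ lies in a fixed union of $2^{O(r^4)}$ cosets of $C_{[k]}$ with probability at least $1/2$. For a uniformly random $r$-graph, this probability is at most $2^{O(r^4)}\pi_k\le2^{O(r^4)-4^d}<1/2$ by Proposition~\ref{prop:code}(b). Hence $G$ is not uniform, and $\mathcal H$ is not quasirandom-forcing by Proposition~\ref{prop:sampler}.

\medskip\noindent\emph{Hypertournaments.}
Encode an $r$-tournament on $[k]$ or on $\NN$ by the $r$-graph that assigns $1$ to an $r$-set exactly when its increasing ordering has the sign $-1$. This encoding is a bijection. Given a family of at most $M$ $r$-tournaments, construct $G$ as above for the family of their encodings, and let $\widehat G$ be the random $r$-tournament encoded by $G$.

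Relabelling an $r$-tournament by a permutation of $[k]$ relabels its encoding and adds a function of the form $e\mapsto\sum_S\mathbf 1[S\subseteq e]$, where $S$ ranges over the pairs whose order has been reversed. This function lies in $C_{[k]}$ since $d\ge3$. The distribution of $G[k]$ is invariant both under relabelling and under adding elements of $C_{[k]}$. Hence $\widehat G$ is a sampler. It is not uniform, and all members of the family have the required densities in it. Proposition~\ref{prop:sampler} completes the proof.
\end{proof}

The two bounds place $(\log\log m(r))/r$ between $1/8-o(1)$ and $2$, and we do not determine its limit behaviour. We also note that the proof uses addition in $\FF_2$, so it does not cover $r$-graphs of densities other than $1/2$.

\subsection{A single hypertournament}
\label{subs:single}

The argument here follows the interpolation scheme of~\cite{BucLSS21,HanKKMPSV}. The additional point is that, for $r\ge3$, the analogue of a transitive tournament can be made rarer than in a random $r$-tournament. As in~\cite{JaiMW23}, we use a perturbation whose leading term comes from a complete substructure.

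\begin{theorem}
\label{thm:single}
If $r\ge3$, then no $r$-tournament is quasirandom-forcing.
\end{theorem}

\begin{proof}
For $j>r$ and $0<\alpha\le1/j$, we define a sampler $G_{j,\alpha}$. Each vertex independently receives each of the \emph{types} $1,\ldots,j$ with probability $\alpha$, and no type with the remaining probability. A set is \emph{rainbow} if all its vertices have types and these types are distinct. For each rainbow $(r-1)$-set $S$, we independently choose signs $s_{S,i}$, indexed by the types $i$ missing from $S$, uniformly subject to $\prod_i s_{S,i}=1$. A rainbow $r$-set $e$, listed in the increasing order of types, receives the sign $\prod_{v\in e}s_{e\setminus\{v\},\mathrm{type}(v)}$, which is negated if the types are $1,\ldots,r$. All other $r$-sets are oriented independently and uniformly.

For a non-empty finite set $J$ of $r$-subsets of $\NN$, let $X_J$ be the product of the signs of their increasing orderings. Condition on the types, and suppose that $X_J$ has a non-zero expectation. Then all members of $J$ are rainbow. Moreover, for each rainbow $(r-1)$-set $S$, the number $n(S,i)$ of vertices $v$ of type $i$ with $S\cup\{v\}\in J$ has the same parity for all types $i$ missing from $S$.

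Suppose in addition that $J$ spans at most $\min\{j,2r-1\}$ vertices. If all the numbers $n(S,i)$ were even, then each of the $r$ types on a member of $J$ would occur on two vertices, which is impossible. So there is a set $S$ for which all of them are odd. Then $J$ spans exactly $j$ vertices, one of each type, and so $n(S,i)\le1$ for all $S$ and $i$. The parity condition now says that $J$ is closed under exchanging one vertex of a member for another of the $j$ vertices. We conclude that $J$ consists of all $r$-subsets of a rainbow $j$-set.

Let $H$ be an $r$-tournament on $[k]$. If $k<2r$, the previous paragraph shows that $G_{2r,\alpha}[k]$ is uniformly distributed. On the other hand, let $J$ be the octahedron from the definition of $\Oct$. An $(r-1)$-set lies in at most two of its members, while $r+1$ types are missing from a rainbow $(r-1)$-set. So the parity condition holds only if the two vertices in each of the $r$ pairs have the same type. If this is so and the $r$ types are distinct, then $X_J=1$, where we number the vertices pair by pair. Hence $\Oct(G_{2r,\alpha})>0$, and $H$ is not quasirandom-forcing by Proposition~\ref{prop:sampler}.

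Now let $k\ge2r$ and $\rho=2^{-\binom kr}$. Let $G_1$ be the blow-up of $H$: the vertices receive independent uniform labels from $[k]$, the $r$-sets with distinct labels are oriented as in $H$, and the other $r$-sets are oriented at random. Since $\binom kr\ge\binom k3>k\log k$ for $k\ge 2r\ge6$, we have $t(H,G_1)\ge k^{-k}>\rho$.

We next find a sampler $G_0$ with $t(H,G_0)<\rho$. Let $L_k$ be the $r$-tournament on $[k]$ in which all increasing tuples have the sign $1$. If $H$ is not isomorphic to $L_k$, we order $\NN$ at random and give the sign $1$ to all increasing tuples. This yields $t(H,G_0)=0$. Otherwise, we may assume that $H=L_k$. Take $j=2r-2>r$ and write
\[\frac{t(L_k,G_{j,\alpha})}{\rho}=1+\sum_{J}\EE X_J,\]
where $J$ ranges over the non-empty sets of $r$-subsets of $[k]$. The sets $J$ spanning more than $j$ vertices contribute $O(\alpha^{j+1})$ as $\alpha\to0$. Among the others, only the complete $r$-graphs on rainbow $j$-sets contribute. For such a set $J$, each sign $s_{S,i}$ occurs exactly once, so these signs multiply to $1$, and exactly one member of $J$ is negated. Each pair of vertices whose types are in the reverse order contributes a factor $-1$ to each of the $\binom{2r-4}{r-2}$ members containing it, and this number is even as $r\ge3$. Thus $X_J=-1$, and
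\[\frac{t(L_k,G_{j,\alpha})}{\rho}=1-\binom kj j!\,\alpha^j+O(\alpha^{j+1}).\]
We let $G_0=G_{j,\alpha}$ for a sufficiently small $\alpha$.

Finally, for $\gamma\in[0,1]$, put each vertex independently into a class $V_1$ with probability $\gamma$ and into a class $V_0$ otherwise. Use independent copies of $G_0$ and $G_1$ on $V_0$ and $V_1$, respectively, and orient the $r$-sets meeting both classes at random. Call the resulting sampler $G_\gamma$. An octahedron that meets both classes has a member that meets both classes. Since $G_0$ and $G_1$ are not uniform, it follows that
\[\Oct(G_\gamma)=(1-\gamma)^{2r}\Oct(G_0)+\gamma^{2r}\Oct(G_1)>0\]
for every $\gamma$. By continuity, $t(H,G_\gamma)=\rho$ for some $\gamma$, and Proposition~\ref{prop:sampler} shows that $H$ is not quasirandom-forcing.
\end{proof}

Together with~\cite{HanKKMPSV}, Theorem~\ref{thm:single} shows that the transitive tournaments with at least four vertices and $F_5$ are the only quasirandom-forcing $r$-tournaments with $r\ge2$.

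\begin{thebibliography}{99}

\bibitem{BucLSS21}
M.~Buci\'c, E.~Long, A.~Shapira and B.~Sudakov: Tournament quasirandomness from local counting, Combinatorica 41 (2021), 175--208.

\bibitem{ChuG90}
F.~R.~K.~Chung and R.~L.~Graham: Quasi-random hypergraphs, Random Structures Algorithms 1 (1990), 105--124.

\bibitem{ChuG91}
F.~R.~K.~Chung and R.~L.~Graham: Quasi-random tournaments, J. Graph Theory 15 (1991), 173--198.

\bibitem{ChuG93}
F.~R.~K.~Chung and R.~L.~Graham: On hypergraphs having evenly distributed subhypergraphs, Discrete Math. 111 (1993), 125--129.

\bibitem{ChuGW89}
F.~R.~K.~Chung, R.~L.~Graham and R.~M.~Wilson: Quasi-random graphs, Combinatorica 9 (1989), 345--362.

\bibitem{CorPS19}
L.~N.~Coregliano, R.~F.~Parente and C.~M.~Sato: On the maximum density of fixed strongly connected subtournaments, Electron. J. Combin. 26 (2019), P1.44.

\bibitem{CorR17}
L.~N.~Coregliano and A.~A.~Razborov: On the density of transitive tournaments, J. Graph Theory 85 (2017), 12--21.

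\bibitem{CorR20}
L.~N.~Coregliano and A.~A.~Razborov: Natural quasirandomness properties, arXiv:2012.11773.

\bibitem{CruDN24}
G.~Crudele, P.~Dukes and J.~A.~Noel: Six permutation patterns force quasirandomness, Discrete Anal. (2024).

\bibitem{GraRS90}
R.~L.~Graham, B.~L.~Rothschild and J.~H.~Spencer: Ramsey Theory, second edition, Wiley, 1990.

\bibitem{HanKKMPSV}
R.~Hancock, A.~Kabela, D.~Kr\'al', T.~Martins, R.~Parente, F.~Skerman and J.~Volec: No additional tournaments are quasirandom-forcing, arXiv:1912.04243.

\bibitem{JaiMW23}
V.~Jain, M.~Michelen and F.~Wei: The binomial random graph is a bad inducer, arXiv:2306.13014.

\bibitem{KraP13}
D.~Kr\'al' and O.~Pikhurko: Quasirandom permutations are characterized by 4-point densities, Geom. Funct. Anal. 23 (2013), 570--579.

\bibitem{Kul97}
W.~Kulpa: The Poincar\'e--Miranda theorem, Amer. Math. Monthly 104 (1997), 545--550.

\bibitem{Kur22}
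M.~Kure\v{c}ka: Lower bound on the size of a quasirandom forcing set of permutations, Combin. Probab. Comput. 31 (2022), 304--319.

\end{thebibliography}

\end{document}
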